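\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\id}{\operatorname{id}}

\title{Topological symmetry of contact circle actions\\ and the order of their twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the positive region of any contact circle action on the standard sphere has the integral homology of a sphere. Hence the topological symmetry condition of Drobnjak and Uljarevi\'c holds on the standard sphere in every dimension, whether or not the ball has exotic symplectomorphisms. For a free action on the boundary of an arbitrary Liouville domain, we show that asymmetry forces the associated symplectic mapping class to have infinite order. If the boundary is connected, asymmetry can occur only for Reeb flows, and only when symplectic cohomology does not vanish.
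\end{abstract}

\section{Introduction}

A compactly supported symplectomorphism is called exotic if it is not isotopic to the identity through such maps. Drobnjak and Uljarevi\'c \cite{DU} proposed to look for exotic symplectomorphisms of the ball $\mathbb B^{2n}$ by means of circle actions. A contact circle action $\varphi$ on the boundary $\Sigma$ of a Liouville domain $W$ determines a class $\Theta([\varphi])\in\pi_0\Symp_cW$, which we call its \emph{twist}. They proved that the twist is non-trivial if $\varphi$ is free and is not topologically symmetric \cite[Theorem 4.3, Remark 4.5]{DU}. For the ball, this gives an alternative: either $\mathbb B^{2n}$ has an exotic symplectomorphism, or all free contact circle actions on $\mathbb S^{2n-1}$ are topologically symmetric \cite[Theorem 1.2]{DU}.

For Reeb flows the criterion is due to Uljarevi\'c \cite{Ul}, and Drobnjak \cite{Dr} has extended it to a class of non-exact fillings. These symmetry criteria give non-triviality only. Infinite order is known under Floer-theoretic hypotheses. In particular, Cant, Hedicke and Kilgore \cite{CHK}, improving on \cite{Ul}, proved it for positive loops when $SH(W;\Z_2)\neq0$.

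Here we prove the second statement of the alternative unconditionally, and we strengthen the general criterion. Throughout, $W$ is connected of dimension $2n$, $p$ is an arbitrary prime, and $\F=\Z/p$.

\begin{defn}[\cite{DU}, for $p=2$]
Let $Y$ generate $\varphi$, let $\alpha$ be a contact form on $\Sigma$, and put $h=-\alpha(Y)$. The \emph{positive} and \emph{negative regions} of $\varphi$ are $\Sigma^\pm=\{\pm h>0\}$. Let $N\geq0$ generate $c_1(\pi_2W)$, and for $k\in\Z/2N$ put
\[b_k=\sum_{j\equiv k \bmod 2N}\dim H_j(W,\Sigma^+;\F).\]
The action is \emph{topologically symmetric} over $\F$ if there is $m$ such that $b_k=b_{m-k}$ for all $k$.
\end{defn}

\begin{theorem}\label{thm:sphere}
For every contact circle action on the standard $\mathbb S^{2n-1}$, free or not, each of the regions $\Sigma^\pm$ has the integral homology of a sphere $\mathbb S^{2q-1}$ with $0\leq q\leq n$, where $\mathbb S^{-1}=\emptyset$. In particular, the action is topologically symmetric.
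\end{theorem}

Linear actions realize every value of $q$. A related result, on the strata of convex Besse spheres, is due to Mazzucchelli and Radeschi \cite{MR}.

\begin{theorem}\label{thm:main}
Let $\varphi$ be a free contact circle action on the boundary $\Sigma$ of a Liouville domain $W$. Assume one of the following.
\begin{enumerate}
\item[(a)] Some component of $\Sigma$ meets both $\Sigma^+$ and $\Sigma^-$.
\item[(b)] The twist $\Theta([\varphi])$ has finite order.
\item[(c)] $\Sigma$ is connected and $SH(W;\F)=0$.
\end{enumerate}
Then $\varphi$ is topologically symmetric over $\F$. If, moreover, one of the two regions is empty, then $H^*(W;\F)$ is a Poincar\'e duality algebra.
\end{theorem}

The last assertion means that for some $d$ the cup products $H^k\otimes H^{d-k}\to H^d\cong\F$ are perfect pairings for all $k\in\Z$. It involves no reduction of degrees modulo $2N$.

\begin{cor}\label{cor:main}
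Let $\varphi$ be a free contact circle action that is not topologically symmetric over $\F$. Then $\Theta([\varphi])\in\pi_0\Symp_cW$ and $[\varphi]\in\pi_1\operatorname{Cont}\Sigma$ have infinite order. If $\Sigma$ is connected, then $\varphi$ is a Reeb flow up to time reversal, and $SH(W;\F)\neq0$.
\end{cor}

Thus, on connected boundaries, asymmetry always implies the hypotheses of \cite{CHK}, after reversing time if necessary. Our proof does not use their theorem. Freeness cannot be dropped from Theorem~\ref{thm:main} (Example~\ref{ex:free}), but Corollary~\ref{cor:smith} gives a criterion for infinite order that applies to all actions. We do not decide whether the ball has exotic symplectomorphisms, and we do not treat non-exact fillings.

The main step is to show that the orbits in $\Sigma^+$ define a Floer cohomology class of the twist. For Reeb flows, this is a version of the Borman--Sheridan class (see \cite{To,GP}, and compare the use of circle symmetry in \cite{GP}). Multiplication by the class of the principal orbits was used by Uebele \cite{Ue}, under index assumptions, and by Gathercole and Simeonov \cite{GS} to obtain periodicity results. Our treatment of case (c) follows that idea. The new points are that the class exists for every free action with $\Sigma^+\ne\emptyset$, and that a change of sign of $h$ makes it invertible.

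Section~\ref{sec:prel} fixes the Floer-theoretic background, and Section~\ref{sec:unital} introduces unital symplectomorphisms. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:sphere} in Section~\ref{sec:sphere}. Section~\ref{sec:orbit} constructs the orbit class.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and conventions}

Coefficients are in $\F$ unless indicated. We write $\lambda$ for the Liouville form, $\widehat W$ for the completion, and $r$ for the radial coordinate, so that $\lambda=r\alpha$ on $\Sigma\times(0,\infty)$. Hamiltonian vector fields are defined by $d\lambda(X_H,\cdot)=dH$, and $\phi^H_t$ is the flow of $H$. An almost complex structure is of contact type where $dr\circ J=-\lambda$.

By \cite[Lemmas 3.4 and 4.1]{DU}, we may assume that $\alpha$ is $\varphi$-invariant. Then $\varphi$ commutes with the Reeb flow, and $\rho:=rh$ generates the action $\varphi_t\times\id$ on $\Sigma\times(0,\infty)$, which we also denote by $\varphi_t$. If $\varphi$ is free, then $0$ is a regular value of $h$ \cite[Lemma 3.5]{DU}, and Lefschetz duality gives
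\begin{equation}\label{eq:lef}
H^k(W,\Sigma^-)\cong H_{2n-k}(W,\Sigma^+).
\end{equation}
If $h>0$, we replace $\alpha$ by $\alpha/h$, so that $h\equiv1$.

\subsection{The twist}

Let $\mathcal G$ be the group of symplectomorphisms $\phi$ of $\widehat W$ such that $\phi^*\lambda-\lambda=d\A_\phi$ with $\A_\phi$ compactly supported, and such that $\phi=\phi_1^{rg}$ near infinity for some $g=sh+t$ with $s,t\in\R$. We call $g$ a \emph{slope} of $\phi$. The map $\phi$ and the slope $g$ are \emph{admissible} if $\phi$ has no fixed points near infinity.

Let $\mathcal G_c\subset\mathcal G$ consist of those $\phi$ for which $\phi$ and $\A_\phi$ are supported in the interior of $W$. The inclusion $\mathcal G_c\to\Symp_cW$ is a homotopy equivalence \cite[Section 2.3]{DU}. Fix an autonomous Hamiltonian $T$ that equals $\rho$ near $\Sigma\times[1,\infty)$. Then
\[\tau:=\phi_1^T\in\mathcal G_c\]
represents $\Theta([\varphi])$. Reversing the action replaces $\tau$ by $\tau^{-1}$ and exchanges $\Sigma^+$ and $\Sigma^-$.

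\subsection{Floer theory}

An admissible $\phi\in\mathcal G$ has a fixed point Floer cohomology $HF(\phi)$, defined using all fixed points of a small non-degenerate perturbation \cite{Se15,ShZ,Ul}. If $H=rg$ near infinity, then $HF(g):=HF(\phi_1^H)$ is the Floer cohomology of $H$. It splits by free homotopy classes of orbits. The contractible summand is graded by $\Z/2N$, and its degree $k$ corresponds to degree $n-k$ in \cite{DU}. We use the following standard facts.

\begin{description}
\item[(F1) Action.] The action of a fixed point $x$ is $\A_\phi(x)$. For $\phi=\phi_1^H$ it equals $\int(\gamma^*\lambda+H_t\,dt)$, where $\gamma$ is the orbit of $x$. The differential increases the action. If $c$ is not an action value, the generators of action less than $c$ span a quotient complex, and we get a map $HF(\phi)\to HF^{<c}(\phi)$.

\item[(F2) Invariance.] A path $\phi_s$ of admissible maps induces an isomorphism $HF(\phi_0)\cong HF(\phi_1)$ \cite{Ul,UZ}. For an increasing path of admissible slopes it is the continuation map. If $c_s$ is continuous and is never an action value of $\phi_s$, the isomorphism is compatible with one between the groups $HF^{<c_0}(\phi_0)$ and $HF^{<c_1}(\phi_1)$ (compare \cite{BPS}).

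\item[(F3) Products.] If $\phi,\psi,\phi\psi$ are admissible, there is a product $HF(\phi)\otimes HF(\psi)\to HF(\phi\psi)$. It counts holomorphic sections of a flat fibration over the pair of pants (see \cite{Se15}). The energy of a section is the action of the output minus the actions of the inputs. The product is associative, and is compatible with gradings, continuation maps and (F2). We write $L_a$ for left multiplication by $a$.

\item[(F4) Small slopes.] If $0$ is a regular value of $g$, then $HF^*(sg)\cong H^*(W,\{g<0\})$ for small $s>0$. This is \cite[Proposition 4.2]{DU} together with Lefschetz duality; its Morse-theoretic proof works over any field. For small constants $\delta>0$, we get $HF(\delta)=H^*(W)$ and $HF(-\delta)=H^*(W,\Sigma)$, with the cup products. The class $1\in HF(\delta)$ acts as the continuation map.

\item[(F5) Morse trajectories.] Let $v$ be a Floer trajectory for an autonomous pair $(G,J)$, contained in a fixed compact set. If $dv$ and the first two derivatives of $G$ along $v$ are uniformly small enough, then $v$ is a gradient line of $G$. It is regular as a Floer trajectory if it is regular as a gradient line, and it is counted with the same sign \cite{SaZ,HS}.

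\item[(F6) Smith inequality.] If $\phi$ and $\phi^p$ are admissible, then $\dim HF(\phi)\leq\dim HF(\phi^p)$. This is due to Seidel \cite{Se15} for $p=2$ and to Shelukhin and Zhao \cite{ShZ} for all $p$.
\end{description}

If $\varphi$ is free, then $sh$ is admissible for $s\notin\Z$. Hence (F2) and (F4) give
\begin{equation}\label{eq:half}
HF^*(-h/2)\cong H^*(W,\Sigma^+),\qquad HF^*(h/2)\cong H^*(W,\Sigma^-).
\end{equation}

\section{Unital symplectomorphisms}\label{sec:unital}

A \emph{bottom point} of an admissible $\phi$ is a non-degenerate fixed point whose action is strictly smaller than that of all other fixed points. By (F1), taking the coefficient of the bottom point defines, up to sign, a linear map
\[e:HF(\phi)\to\F.\]
By (F2), the condition $e(a)\neq0$ is preserved along any path of admissible maps that has a continuously varying bottom point.

\begin{defn}
A \emph{well} is a function $G:\widehat W\to\R$ that vanishes near $W$, is a positive multiple of $r$ near infinity, and has a unique global minimum point, which is non-degenerate and has negative value. That point is the \emph{centre} of $G$. The well is \emph{slow} if neither its flow nor the linearized flow at the centre has a non-constant periodic orbit of period at most $1$. It is \emph{deep} for $\sigma\in\mathcal G_c$ if $\min G<\min\A_\sigma$.
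\end{defn}

The wells in a compact family all become slow after multiplication by a small constant, by Yorke's bound on periods \cite{Yo}. The rescaling
\[G^R(y,r):=R\,G(y,r/R),\qquad R\geq1,\]
conjugates the flow of $G$ and multiplies its minimum by $R$. So it preserves slowness, and for large $R$ it makes a well deep.

Let $G$ be slow and deep for $\sigma$. The maps $\sigma$ and $\phi_1^G$ have disjoint supports. The fixed points of $\sigma\phi_1^G$ outside $W$ are the critical points of $G$, and their actions are the critical values. Hence the centre is a bottom point.

\begin{defn}
Let $\Sigma_0$ be a component of $\Sigma$. A map $\sigma\in\mathcal G_c$ is \emph{unital at $\Sigma_0$} if $e\neq0$ on $HF(\sigma\phi_1^G)$, where $G$ is a slow well that is deep for $\sigma$ and is centred in $\Sigma_0\times(1,\infty)$.
\end{defn}

\begin{lem}\label{lem:indep}
This condition does not depend on $G$.
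\end{lem}
\begin{proof}
It suffices to join two such wells $G_0,G_1$ through wells with the same properties. Move the centre of $G_0$ to that of $G_1$ by a smooth isotopy compactly supported in $\Sigma_0\times(1,\infty)$, and then interpolate linearly. This gives a path of wells $G_s$. For small $\varepsilon$ all $\varepsilon G_s$ are slow, and we join $\varepsilon G_i$ to $G_i$ through multiples of $G_i$. We now have a path of slow wells from $G_0$ to $G_1$. Rescale it by a large $R$, so that it consists of deep wells. Finally, join $G_i$ to $G_i^R$ through the wells $G_i^{R'}$, $1\leq R'\leq R$.
\end{proof}

For $\sigma=\id$ every well is deep. Shrinking $G$ and passing to the Morse complex, we see that $e$ is then the restriction of $H^*(W)$ to a point. Since $W$ is connected, a class $c\in H^*(W)$ with $e(c)\neq0$ is invertible.

\begin{lem}\label{lem:mult}
Suppose that $iG$, $jG$ and $(i+j)G$ are slow wells that are deep for $\sigma$, $\sigma'$ and $\sigma\sigma'$, respectively. If $a\in HF(\sigma\phi_1^{iG})$ and $b\in HF(\sigma'\phi_1^{jG})$, then the class $ab\in HF(\sigma\sigma'\phi_1^{(i+j)G})$ satisfies $e(ab)=\pm e(a)e(b)$.
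\end{lem}
\begin{proof}
The centre $x$ is the bottom point of all three maps, with actions $iG(x)$, $jG(x)$ and $(i+j)G(x)$. We achieve non-degeneracy by small perturbations supported away from $x$. Energy is non-negative, so a section with output $x$ has both inputs equal to $x$ and has zero energy. It is therefore the constant section. Its index is zero, because $x$ has local degree zero for all three maps. Its linearized operator is injective by the linearized energy identity. So it is regular and contributes $\pm1$.
\end{proof}

\section{Topological symmetry and the order of the twist}\label{sec:main}

The proof of Theorem~\ref{thm:main} rests on the next proposition, which is proved in Section~\ref{sec:orbit}.

\begin{prop}\label{prop:key}
If $\varphi$ is free, then $\tau$ is unital at every component of $\Sigma$ that meets $\Sigma^+$.
\end{prop}

\begin{lem}\label{lem:pd}
Assume $h\equiv1$, and let $\delta>0$ be small. If $a\in HF(1+\delta)$ and $\theta\in HF(-1/2)=H^*(W,\Sigma)$ satisfy $a\theta=1$ in $HF(1/2+\delta)=H^*(W)$, then $H^*(W)$ is a Poincar\'e duality algebra.
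\end{lem}
\begin{proof}
The map $H^*(W)\to H^*(W,\Sigma)$, $x\mapsto\theta x$, is injective because $a(\theta x)=x$. Both spaces have the same dimension, so it is bijective. Thus $M=H^*(W,\Sigma)$ is a cyclic $H^*(W)$-module, and the $\Z$-graded space $M/MH^{>0}(W)$ is one-dimensional. Hence $M$ has a generator $\theta'$ of pure degree, and $x\mapsto\theta'x$ is again bijective. By Lefschetz duality, the pairing $(x,y)\mapsto\langle\theta'xy,[W,\Sigma]\rangle$ is perfect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:lef}, the statement is unchanged if we reverse the action. We may therefore assume that $\Sigma^+\neq\emptyset$.

\textbf{Cases (a) and (b).}
In case (a), let $\Sigma_0$ be a component that meets both regions, and put $k=2$ and $\sigma=\id$. In case (b), let $\Sigma_0$ be any component that meets $\Sigma^+$. Choose $k\geq2$ such that $\sigma:=\tau^k$ can be joined to the identity by a path $\sigma_s$ in $\mathcal G_c$.

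Take a well $G$ centred over $\Sigma_0$ such that $kG$ is slow. We require its slope $\delta$ to be so small that $\pm h/2+t$ is admissible for $0\leq t\leq2k\delta$. After rescaling, $G$ is deep for all $\tau^j$ with $|j|\leq k$ and for all $\sigma_s$.

Proposition~\ref{prop:key} and Lemma~\ref{lem:indep} give a class
\[a\in HF(\tau\phi_1^G)=HF(h+\delta),\qquad e(a)\neq0.\]
Passing to a summand, we may assume that $a$ lies in a single free homotopy class, and that it has a pure degree $\mu\in\Z/2N$ if that class is trivial.

In case (a), the same proposition for the reversed action gives $b\in HF(\tau^{-1}\phi_1^G)$ with $e(b)\neq0$. In case (b), put $b=a^{k-1}$. In both cases, Lemma~\ref{lem:mult} shows that
\[ba\in HF(\sigma\phi_1^{kG})\quad\text{and}\quad e(ba)\neq0.\]
The path $\sigma_s\phi_1^{kG}$, which is constant in case (a), carries $ba$ to a class $c\in HF(k\delta)=H^*(W)$ with $e(c)\neq0$. So $c$ is invertible.

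The composition $L_{c^{-1}}L_c$ is the continuation map $HF(-h/2)\to HF(-h/2+2k\delta)$, which is an isomorphism. Hence $L_c$ is injective on $HF(-h/2)$. By (F3), so is $L_{ba}=L_bL_a$. Using \eqref{eq:half}, we obtain an injection
\[L_a:\ H^*(W,\Sigma^+)\cong HF(-h/2)\longrightarrow HF(h/2+\delta)\cong H^*(W,\Sigma^-).\]
By \eqref{eq:lef} it is bijective.

Both groups lie in the contractible summand. If $a$ does not, then $L_a=0$ and both groups vanish. Otherwise $L_a$ has degree $\mu$, and \eqref{eq:lef} gives $b_j=b_{2n-\mu-j}$ for all $j$. In either case $\varphi$ is topologically symmetric. If $\Sigma^-=\emptyset$, we normalize $h\equiv1$. Then $1$ lies in the image of $L_a$, and Lemma~\ref{lem:pd} applies.

\textbf{Case (c).}
If both regions are non-empty, we are in case (a). So let $h\equiv1$. Put $V_j=HF(j+\frac12)$ for $j\in\Z$, and let $\iota:V_{j-1}\to V_j$ be the continuation map. Since $SH(W)=\varinjlim V_j$ vanishes, the unit $1\in V_0$ satisfies $\iota^m1=0$ for some $m$.

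Let $G=G(r)$ vanish near $W$, then decrease with $G'<0$ to a minimum $-D$ at a point $r_0$ with $G''(r_0)>0$, and then increase with $G'>0$. We require that $|G'|<1/4$, that $G$ be a multiple of $r$ near infinity, and that $D>4\max|\A_{\tau^j}|$ for $0\leq j\leq m+1$.

For these $j$ and for $s\in\{\frac14,1,\frac54\}$, the fixed points of $\tau^j\phi_1^{sG}$ are of two kinds. There is the Morse--Bott family $\Sigma\times\{r_0\}$, of action $-sD$, and there are points of action greater than $-D/4$. Perturb $G$ near $r_0$ by a small Morse function on $\Sigma$ with a unique minimum. The points of the second kind span a subcomplex, which computes the Floer cohomology of $\tau^j$ with small negative slope, namely $V_{j-1}$. The quotient is the Morse complex of $\Sigma$ \cite{Po}. This gives the usual exact sequence
\begin{equation}\label{eq:les}
\cdots\to H^*(\Sigma)\xrightarrow{\ \partial\ }V_{j-1}\xrightarrow{\ \iota\ }V_j\xrightarrow{\ \pi\ }H^*(\Sigma)\to\cdots.
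\end{equation}

The perturbed $G/4$ is a slow well that is deep for $\tau$. By Proposition~\ref{prop:key}, there is $a\in HF(\tau\phi_1^{G/4})$ with $e(a)\neq0$. This means that $\pi(a)$ has a non-zero component in $H^0(\Sigma)$. Since $\Sigma$ is connected, $\pi(a)$ is invertible.

Multiplication by a cocycle representing $a$ maps the complex of $\tau^j\phi_1^G$ to that of $\tau^{j+1}\phi_1^{5G/4}$. Up to errors that tend to zero with the perturbation, it lowers the action by at most $D/4$. It therefore preserves the subcomplexes, and it maps the sequence \eqref{eq:les} for $j$ to the one for $j+1$. On the groups $V_{j-1}$ and $V_j$ the induced map is $L_a$, by compatibility with continuation maps.

On the quotients, only sections with all three ends in the Morse--Bott family contribute. Their energy tends to zero with the perturbation, so they stay near $\Sigma\times\{r_0\}$, where $\tau$ is the identity. They thus compute the local product of the family, which is the cup product on $H^*(\Sigma)$. The induced map $\bar L$ on $H^*(\Sigma)$ is therefore multiplication by $\pi(a)$, an isomorphism.

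We claim that, for $y\in V_j$ and $0\leq j<m$,
\[\iota y\in L_aV_j\quad\Longrightarrow\quad y\in L_aV_{j-1}.\]
Indeed, let $\iota y=L_aw$. Then $\bar L\pi w=\pi\iota y=0$, so $w=\iota x$ for some $x\in V_{j-1}$. Now $\iota(y-L_ax)=0$, and hence $y-L_ax=\partial\bar Lq=\pm L_a\partial q$ for some $q$. This proves the claim.

Starting from $\iota^m1=0$ and descending, we get $1\in L_aV_{-1}$. By Lemma~\ref{lem:pd}, $H^*(W)$ is a Poincar\'e duality algebra. Since $\Sigma^-=\emptyset$, topological symmetry follows from \eqref{eq:lef}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Conditions (a), (b) and (c) all fail, and $\Theta$ is a homomorphism. If $\Sigma$ is connected, then $h$ does not change sign. Since $0$ is a regular value, $h$ has no zeros. So $\pm Y$ is a Reeb vector field.
\end{proof}

\begin{rem}
In case (a), both $ab$ and $ba$ are invertible. So $L_a$ and $L_b$ give injections in both directions between $HF(jh+\delta)$ and $HF((j+1)h+\delta)$ for every $j$. Every power of the twist thus has Floer cohomology of the same rank as the identity. We do not know whether the twist is always trivial in this case. In dimension three, the fillings of such manifolds were classified in \cite{LVW}.
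\end{rem}

\begin{ex}\label{ex:free}
Let $V$ be a torus with a disc removed, and let $\widehat W=\widehat V\times\mathbb C^2$. Let the circle act on $\mathbb C^2$ with weights $(1,-1)$, and take $W$ invariant. The action on $\Sigma$ is not free. It satisfies (a), it satisfies (b) because it extends to a Hamiltonian action on $\widehat W$, and it satisfies (c) by the K\"unneth formula \cite{Oa}. However, $\Sigma^+\simeq V\times\mathbb S^1$ and $H_*(W,\Sigma^+)\cong H_{*-2}(V)$. The non-zero Betti numbers are $1$ and $2$, and $N=0$, so the action is not topologically symmetric.
\end{ex}

\section{Circle actions on the standard sphere}\label{sec:sphere}

In this section, $\varphi$ need not be free. Let $\ell>0$ be smaller than all periods of closed Reeb orbits of $\alpha$.

\begin{prop}\label{prop:smith}
For $0<\delta<\ell$, we have $\chi(\Sigma^+)=0$ and
\[\dim H_*(W,\Sigma^+)\leq\dim HF(h-\delta).\]
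\end{prop}
\begin{proof}
Since $dh=d\alpha(Y,\cdot)$, at a critical point of $h$ with value $v$ the field $Y$ is $-v$ times the Reeb field. If $v\neq0$, the orbit of that point is a Reeb orbit that closes at time $|v|$. So $h$ has no critical values in $(0,\delta]$, and $\Sigma^+$ deformation retracts to $\{h\geq\delta\}$. On this compact manifold $Y$ has no zeros and is tangent to the boundary. Hence $\chi(\Sigma^+)=0$.

Let $H$ be autonomous of slope $h-\delta$. Near infinity, $\phi_1^H$ is the time-$\delta$ Reeb flow, which has no fixed points. So its roots $\phi^H_{p^{-j}}$ are admissible for all $j\geq0$. Applying (F6) repeatedly, we get
\[\dim HF\big(p^{-j}(h-\delta)\big)\leq\dim HF(h-\delta).\]
For large $j$, the left side equals $\dim H^*(W,\{h<\delta\})$ by (F4). By Lefschetz duality, this is $\dim H_*(W,\Sigma^+)$.
\end{proof}

\begin{cor}\label{cor:smith}
If a contact circle action satisfies $\dim H_*(W,\Sigma^+)>\dim H_*(W)$, then its twist has infinite order.
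\end{cor}
\begin{proof}
If $\tau^k$ is isotopic to the identity, then $HF(kh-\delta)\cong HF(-\delta)=H^*(W,\Sigma)$. Apply Proposition~\ref{prop:smith} to the action $\varphi_{kt}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
With the invariant contact form, $W$ is a star-shaped domain in $\widehat W=\R^{2n}$. Choose a function $Q$ that equals $r$ near infinity, is a positive multiple of $|z|^2$ near $0$, and has positive radial derivative away from $0$. For small $\delta>0$, the origin is the only fixed point of $\psi:=\phi_1^{-\delta Q}$, and it is non-degenerate. Choose a ball $B$ with $\psi(B)\cap B=\emptyset$.

We have $HF(h-\delta)=HF(\tau\psi)$. Conjugating by dilations and translations, we isotope $\tau$ through compactly supported symplectomorphisms to a map $\tau'$ supported in $B$. These maps are exact because $H^1_c(\R^{2n};\R)=0$. The map $\tau'\psi$ has the same fixed points as $\psi$, and it agrees with $\psi$ near the origin. So $\dim HF(h-\delta)=1$.

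By Proposition~\ref{prop:smith}, $\dim H_*(W,\Sigma^+;\Z/p)\leq1$ for every prime $p$, and $\chi(W,\Sigma^+)=1$. The universal coefficient theorem now shows that $H_*(W,\Sigma^+;\Z)$ is a single copy of $\Z$, in an even degree $2q$. Since $W$ is contractible, $\Sigma^+$ has the homology of $\mathbb S^{2q-1}$. For $\Sigma^-$, reverse the action.
\end{proof}

\section{The orbit class}\label{sec:orbit}

It remains to prove Proposition~\ref{prop:key}. We construct a Floer complex for the twist on which $\Z/p$ acts by rotating loops. The action is free on the generators that come from orbits of $\varphi$, and it is trivial on the others. The differential from an invariant sum of the former to any of the latter is then divisible by $p$.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $\Sigma_0$ be a component that meets $\Sigma^+$. We let $\Z/p$ act through $\varphi_{1/p}$.

\textbf{Step 1} (A function on the symplectization).
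Fix $M>\max|h|$. Let $\eta(r)$ be smooth, equal to $0$ for $r\leq1$ and to $1$ for $r\geq2$, with $\eta'>0$ on $(1,2)$. On $\Sigma\times(0,\infty)$, consider the $\varphi$-invariant function
\[w=-\rho+\eta(r)(\rho+Mr).\]
Since $d\rho$ has no zeros, the critical points of $w$ form a compact subset of $\{1<r<2\}$. At such a point,
\[0=r\partial_rw=w+r\eta'(r)(\rho+Mr),\]
so $w<0$ there. Choose $c>0$ such that all critical values are less than $-c$ and such that $w<-c$ somewhere over $\Sigma_0$. The set $K=\{w\leq-c\}$ is a compact invariant manifold with boundary.

Modify $w$ in the interior of $K$ to obtain a $\Z/p$-invariant Morse function $w_1$ that is less than $-c$ on this interior and attains its global minimum over $\Sigma_0$. This is possible because $\Z/p$ acts freely.

Let $f$ be smooth and constant on $(-\infty,-c]$, with $f'>0$ on $(-c,\infty)$ and $f(x)=x$ for $x\geq-c/2$. For $0\leq\kappa\leq1$, put
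\[w_\kappa=(1-\kappa)f\circ w_1+\kappa w_1.\]
The critical set of $w_0$ is $K$. For $\kappa>0$, the function $w_\kappa$ has the same critical points and unparametrized gradient lines as $w_1$. There is $r_0>0$ such that all $w_\kappa$ equal $-\rho$ for $r\leq r_0$. They equal $Mr$ for $r\geq2$.

Fix a cutoff $\beta(r)$ with values in $[0,1]$ that vanishes near $(0,1]$ and equals $1$ for $r\geq2$. Choose $\varepsilon\in(0,1/2)$ so small that the flows of $\varepsilon\beta\rho$ and of all $\varepsilon w_\kappa$, and the linearizations of the latter at their critical points, have no non-constant periodic orbits of period at most $1$.

\textbf{Step 2} (The interior).
Choose a Morse function $m$ on $W$ that equals $\rho$ near $\Sigma$. Choose an autonomous compatible almost complex structure $J^{\rm in}$ on $W$ that is of contact type near $\Sigma$ and whose metric is Morse--Smale for $m$.

Let $\varepsilon'>0$ be small. The $1$-periodic orbits of $\varepsilon'm$ are then its critical points, and they are non-degenerate. Floer trajectories in $W$ between them have energy $O(\varepsilon')$, so their derivatives are uniformly small. By (F5), they are regular gradient lines.

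Extend $\varepsilon'm$ to a Hamiltonian $H^{\rm in}$ on $\widehat W$ by the formula $\nu(r)h$, where $\nu(r)=\varepsilon'r$ near $r=1$ and $\nu(r)=(1-\varepsilon)r$ for $r\geq r_1$, with $r_1\geq2$. As in the proof of \cite[Lemma 5.1]{DU}, we take $\nu(r)/r\in[\varepsilon',1-\varepsilon]$ with $\nu'(r)-\nu(r)/r$ very small. The flow then preserves each level of $r$, and its time-one map on that level is close to $\varphi_{\nu(r)/r}$. Since $\varphi$ is free, no new $1$-periodic orbits appear.

\textbf{Step 3} (The Hamiltonian).
For $R$ with $Rr_0>r_1$, put $G_\kappa=\varepsilon w_\kappa^R$, and let $K^R$ be the rescaled copy of $K$. Define
\[H_t^\kappa=\begin{cases}H^{\rm in}&\text{on }\{r\leq Rr_0\},\\ \rho+G_\kappa\circ\varphi_{-t}&\text{on }\{r\geq r_1\}.\end{cases}\]
Here $W$ is counted as part of $\{r\leq1\}$. Both formulas give $(1-\varepsilon)\rho$ on the overlap. The Hamiltonian $H^\kappa$ is $1/p$-periodic in $t$, and its flow on $\{r\geq r_1\}$ is $\varphi_t\circ\phi_t^{G_\kappa}$. Its $1$-periodic orbits are of two kinds:
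\begin{itemize}
\item \emph{inner} orbits, which are the critical points of $m$;
\item \emph{outer} orbits $\gamma_x(t)=\varphi_t(x)$, where $x$ is a critical point of $G_\kappa$. The action of $\gamma_x$ is $G_\kappa(x)$.
\end{itemize}
For $\kappa>0$, all of them are non-degenerate.

We compare $H^\kappa$ with $\widetilde H_t^\kappa=T+(\beta G_\kappa)\circ\varphi_{-t}$, whose time-one map is $\tau\phi_1^{\beta G_\kappa}$. The two Hamiltonians agree for $r\geq r_1$. On $\{r\leq r_1\}$, the Hamiltonians
\begin{equation}\label{eq:path}
(1-s)H^\kappa+s\widetilde H^\kappa,\qquad 0\leq s\leq1,
\end{equation}
do not depend on $R$ or $\kappa$, and their flows preserve this compact set. So there is a constant $A$, independent of $R$ and $\kappa$, such that $-A$ is a lower bound for the actions of their orbits in this set, for $\beta G_\kappa$ on this set, and for $\A_\tau$. Fix $R$ so large that $G_\kappa<-A$ on $K^R$ for all $\kappa$.

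\textbf{Step 4} (Trajectories between inner orbits).
Choose an autonomous $\Z/p$-invariant compatible almost complex structure $J^{\rm out}$ on $\{r\geq r_1\}$. We take it of contact type near infinity, with a metric that is Morse--Smale for $G_1$; this can be arranged in the quotient. Let $J_t$ be a $1/p$-periodic family that equals $J^{\rm in}$ on $W$ and $(\varphi_t)_*J^{\rm out}$ on $\{r\geq r_1\}$.

A trajectory $u$ between inner orbits stays in $W$, by the integrated maximum principle of \cite{AS}. Indeed, near $r=1$ the field $X=X_{H^\kappa}$ satisfies $\lambda(X)=-H^\kappa$ and $dr(X)=0$. Let $S=\{r\circ u\geq r'\}$, where $r'>1$ is a regular value of $r\circ u$ close to $1$, and take $J_t$ of contact type there. Then
\[\int_S|\partial_su|^2=\int_{\partial S}\lambda(du-X\,dt)=-\int_{\partial S}d(r\circ u)\circ j\leq0,\]
which forces $S=\emptyset$. By Step 2, all trajectories between inner orbits are regular.

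\textbf{Step 5} (Trajectories between outer orbits).
Such trajectories have energy $O(\kappa)$, and they lie in a fixed compact set by the maximum principle. As $\kappa\to0$, any sequence of their $s$-translates therefore has a subsequence that converges locally to a $1$-periodic orbit of $H^0$. These orbits are the inner ones and the $\gamma_x$ with $x\in K^R$. The two families lie in disjoint compact sets and trajectories are connected, so only the second family occurs.

It follows that, for small $\kappa$, the map $v(s,t)=\varphi_{-t}(u(s,t))$ is uniformly close to $K^R$ and has uniformly small derivative. It solves the Floer equation for $(G_\kappa,J^{\rm out})$. The first two derivatives of $G_0$ vanish on $K^R$, so (F5) applies.

Fix such a $\kappa>0$. The trajectories between outer orbits are then regular, and they are the gradient lines of $G_\kappa$ in $K^R$. The outer-to-outer part of the Floer differential is thus the Morse differential of $G_\kappa$ on $K^R$. The gradient points outwards along $\partial K^R$, so this Morse complex computes $H^*(K^R)$.

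\textbf{Step 6} (Equivariant transversality).
There are no trajectories from inner to outer orbits, since the differential increases the action. Let $u$ go from $\gamma_x$ to an inner orbit. For $0<i<p$, the rotation $u_i(s,t)=u(s,t+i/p)$ solves the same equation and starts at $\gamma_{\varphi_{i/p}(x)}\neq\gamma_x$. So no $u_i$ is an $s$-translate of $u$.

By the unique continuation arguments of \cite[Section 4]{FHS}, there is then a non-empty open set of points $(s,t)$ with $s\ll0$ at which $\partial_su\neq0$ and at which $u(s,t)$ lies neither in $u(\R\setminus\{s\},t)$ nor in the closure of any $u_i(\R,t)$. Near such a point, a $1/p$-periodic variation of $J_t$ can be prescribed freely. The usual Sard--Smale argument therefore applies within $1/p$-periodic families (compare \cite{KS}).

We make all these trajectories regular by a small $1/p$-periodic perturbation of $J_t$, compactly supported in $\{r>r_1\}$. This does not affect Step 4, and it does not change the counts in Step 5. Rotation by $1/p$ now defines an automorphism $\zeta$ of the Floer complex, with $\zeta^p=\id$.

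\textbf{Step 7} (The cocycle).
Let $x_0$ be a global minimum point of $G_\kappa$ over $\Sigma_0$, and let $K_0$ be its component in $K^R$. This component is $\varphi$-invariant. Let $z$ be the Morse cocycle that represents $1\in H^0(K_0)$, that is, the sum of the local minima in $K_0$. Regard $z$ as a Floer cochain. By Step 5, $dz$ has no outer component.

Up to a scalar, $z$ is the only combination of the local minima in $K_0$ with this property. Hence $\zeta z$ is a multiple of $z$. Since $1$ is the only $p$-th root of unity in $\F$, we get $\zeta z=z$. For the same reason, $\zeta y=y$ for every inner generator $y$. The group permutes the outer orbits freely, so $z=\sum_{i=0}^{p-1}\zeta^iz'$ for some cochain $z'$. The coefficient of $y$ in $dz$ is therefore
\[\langle dz,y\rangle=\sum_{i=0}^{p-1}\langle\zeta^idz',y\rangle=p\,\langle dz',y\rangle=0.\]
Thus $z$ is a Floer cocycle, and its coefficient at $\gamma_{x_0}$ is $\pm1$.

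\textbf{Step 8} (Conclusion).
Subtract from $G_\kappa$ a $C^\infty$-small bump function that is supported near $x_0$ and is a positive constant on a smaller neighbourhood. Call the result $G$, and modify $H^\kappa$ and $\widetilde H^\kappa$ accordingly. The Floer data were regular, so for a small enough bump the complex is unchanged. Now $x_0$ is a bottom point and $e([z])\neq0$.

By the choice of $R$, the point $x_0$ remains a bottom point along the path \eqref{eq:path}. Hence $e\neq0$ on $HF(\tau\phi_1^{\beta G})$. By the choices of $\varepsilon$ and $R$, the function $\beta G$ is a slow well that is deep for $\tau$ and is centred over $\Sigma_0$. So $\tau$ is unital at $\Sigma_0$.
\end{proof}

\end{document}
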